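\documentclass[12pt]{amsart}
\usepackage{amssymb}

\def\vertex{\operatorname{vert}}
\def\aff{\operatorname{aff}}
\def\conv{\operatorname{conv}}
\def\E{\operatorname{\mathsf{E}}}
\def\RR{{\mathbb R}}
\def\QQ{{\mathbb Q}}
\def\ZZ{{\mathbb Z}}
\def\NN{{\mathbb N}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}

\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\begin{document}

\title[Convex normality: a short proof]
{Convex normality of polytopes with long edges:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short elementary proof of Gubeladze's theorem that a
rational $d$-polytope with edges of lattice lengths $\ge d(d+1)k$ is
$k$-convex-normal. The proof is a single induction on dimension, and
it shows more: the bound $d(d+1)$ suffices for all $k$ at once. As a
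consequence, lattice $d$-polytopes with edges of lattice lengths
$\ge d(d+1)$ are integrally closed. This halves the bound of Haase
and Hofmann.
\end{abstract}

\maketitle

\section{Long edges and integral closedness}\label{intro}

By a polytope we mean the convex hull of a nonempty finite subset of
$\RR^n$. It is called \emph{lattice} or \emph{rational} if its
vertices belong to $\ZZ^n$ or $\QQ^n$, respectively. An edge $[v,w]$
of a rational polytope has \emph{lattice length} $l>0$ if $w-v$ is
$l$ times a primitive integer vector.

\begin{definition}\label{closed}
A lattice polytope $P\subset\RR^n$ is \emph{integrally closed} if,
for every $c\in\NN$, each point of $cP\cap\ZZ^n$ is a sum of $c$
points of $P\cap\ZZ^n$.
\end{definition}

This is also known as the integer decomposition property. Polytopes
having it are normal, and they give projectively normal embeddings of
toric varieties.

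The property can fail from dimension $3$ on, but dilation restores
it: if $P$ is a lattice $d$-polytope, then $cP$ is integrally closed
for all natural numbers $c\ge d-1$ \cite{brgutr,ewald}. It was
conjectured in 2007 that, for simple polytopes, it is enough for the
edges to be long in terms of $d$, whether or not their lengths have a
common factor \cite[p.~2310]{mfo}. A sharper form of that conjecture
contains Oda's question on smooth polytopes; for the recently settled
three-dimensional case of the latter see \cite{curtis-liu}.

Gubeladze \cite{edges} established the bound $4d(d+1)$ for all
lattice polytopes, simple or not. To this end he introduced
\emph{$k$-convex-normality}, a covering property of rational polytopes
recalled in Definition \ref{convexnormal} below. His main result
\cite[Thm.~1.2]{edges} states that, for every rational $k\ge2$, a
rational $d$-polytope with edges of lattice lengths $\ge d(d+1)k$ is
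$k$-convex-normal. The existence of a bound independent of $k$ was
left open \cite[Rem.~5.3(b)]{edges}.

Haase and Hofmann \cite{pairs} later showed that a \emph{lattice}
polytope is integrally closed once it is $2$-convex-normal, and is
$k$-convex-normal for all $k$ once it is $3$-convex-normal. Taking
Gubeladze's theorem as input, they lowered the bound for integral
closedness to $2d(d+1)$. This is the best earlier bound we are aware
of; see also the survey \cite{survey}.

Here we prove Gubeladze's theorem from scratch, in a stronger form
without the factor $k$:

\begin{theorem}\label{main}
If all edges of a rational $d$-polytope $P$ have lattice lengths
$\ge d(d+1)$, then $P$ is $k$-convex-normal for every rational
$k\ge2$.
\end{theorem}

For lattice polytopes this yields

\begin{theorem}\label{latticepolytopes}
If all edges of a lattice $d$-polytope $P$ have lattice lengths
$\ge d(d+1)$, then $P$ is integrally closed.
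\end{theorem}

The idea of the proof is as follows. Rescale $P$ so that its edges
have lattice lengths $\ge1$, and move a vertex to $0$. We have to
split a point $z\in(a+b)P$ into a point of $aP$, differing from a
vertex of $aP$ by an integer vector, and a point of $bP$. A
parallelepiped $\Box$ spanned by primitive edge vectors at $0$ lies in
$dP$. It is also centrally symmetric: $\Box=m-\Box$, where $m$ is its
vertex opposite to $0$. So we try to set $m$ aside, at the price of
$2d$ in the dilation factor. If $z-m\in(a+b-2d)P$, we split $z-m$
with no regard to the lattice, round the first summand by adding some
$q\in\Box$, and add $m-q\in\Box$ to the second summand. Otherwise,
while subtracting $m$ gradually, we run into a facet, and induction
applies. The total price is $2d+2(d-1)+\cdots+2=d(d+1)$.

\medskip Several ingredients are due to Gubeladze
\cite[Sect.~3 and 4]{edges}: the induction on dimension through
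rational polytopes, in which only the second summand shrinks; the use
of facets near the boundary and of corner parallelepipeds away from
it; and the inclusion $\Box\subset dP$. Treating the two summands as
independent polytopes is the viewpoint of Haase and Hofmann
\cite{pairs}. What we add is the symmetric rounding, together with
the motion along the one vector $m$ that decides between the two
cases. This removes the need for the facet widths, boundary layers,
pyramid decompositions and simplicial covers of corner cones in
\cite{edges}, as well as for the recursion in $(d,k)$ and the final
limit argument.

\subsection{Notation and conventions}
A \emph{$d$-polytope} is a polytope $P\subset\RR^n$ of dimension $d$.
We allow $d<n$, so that faces can be treated without a change of
coordinates. The vertex set and the affine hull of $P$ are written
$\vertex(P)$ and $\aff(P)$. For rational $P$, we write $\E(P)$ for
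the least lattice length of an edge, with $\E(P)=\infty$ if $P$ is a
point. Sums of sets are Minkowski sums.

Two standard facts will be used. First, the edge directions at any
vertex $v$ of $P$ span the linear space $\aff(P)-v$
\cite[Lemma~3.6]{ziegler}. Second, by convexity,
\begin{equation}\label{sum}
rP+sP=(r+s)P\qquad\text{for all real}\ r,s\ge0.
\end{equation}
In particular, if $0\in P$ then $rP\subset sP$ for $0\le r\le s$.

\section{Convex normality and vertex lattices}

Following \cite{pairs}, for a polytope $Q\subset\RR^n$ we put
$$
G(Q)=\bigcup_{v\in\vertex(Q)}Q\cap(v+\ZZ^n).
$$

\begin{definition}\label{convexnormal}(\cite[Def.~2.1]{edges})
Let $k\ge2$ be a rational number. A rational polytope $P$ is
\emph{$k$-convex-normal} if
\begin{equation}\label{CN}
cP=G\big((c-1)P\big)+P
\end{equation}
for every rational $c\in[2,k]$.
\end{definition}

The right hand side of (\ref{CN}) is the set called
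$\mathbb U_{\vertex}(P,c)$ in \cite{edges}. Directly from the
definition of $G$, for every $w\in\RR^n$ and every face $F$ of $Q$ we
have
\begin{equation}\label{G}
G(Q+w)=G(Q)+w\qquad\text{and}\qquad G(F)\subset G(Q).
\end{equation}

\section{Rounding, or passing to a facet}

\begin{lemma}\label{key}
Let $P\subset\RR^n$ be a rational $d$-polytope with $\E(P)\ge1$. Then
for all real numbers $a\ge d$ and $b\ge d(d+1)$ we have
$$
(a+b)P=G(aP)+bP.
$$
\end{lemma}

\begin{proof}
The inclusion $\supset$ follows from (\ref{sum}). We prove $\subset$
by induction on $d$. If $d=0$ then $P=\{v\}$ and both sides equal
$\{(a+b)v\}$.

Let $d\ge1$. By (\ref{G}) the claim is invariant under translations
of $P$, so we may assume $0\in\vertex(P)$. Among the primitive integer
vectors along the edges leaving $0$, choose a basis $u_1,\ldots,u_d$
of the linear space $\aff(P)$, and put
$$
\Box=[0,u_1]+\cdots+[0,u_d],\qquad m=u_1+\cdots+u_d.
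$$
Then $m-\Box=\Box$. Moreover, $\E(P)\ge1$ gives $[0,u_i]\subset P$
for all $i$, and so $\Box\subset dP$.

Pick $z\in(a+b)P$. Since $a+b>2d$, the formula
$$
p(t)=\frac{z-tm}{a+b-2dt},\qquad t\in[0,1],
$$
defines a continuous path in $\aff(P)$ with $p(0)\in P$. Either this
path ends in $P$, or it meets the relative boundary of $P$, i.~e.,
some facet.

\medskip\noindent\emph{Case 1: $p(1)\in P$.} Then
$z-m\in(a+b-2d)P$. Since $a,b\ge d$, by (\ref{sum}) we can write
$$
z-m=x+y,\qquad x\in(a-d)P,\quad y\in(b-d)P.
$$
Rounding up the coordinates of $x$ in the basis $u_1,\ldots,u_d$, we
find $q\in\Box$ with $x+q\in\ZZ^n$. Both $q$ and $m-q$ lie in
$\Box\subset dP$. Therefore,
$$
z=(x+q)+\big(y+(m-q)\big)\in(aP\cap\ZZ^n)+bP,
$$
and $aP\cap\ZZ^n\subset G(aP)$ because $0$ is a vertex of $aP$.

\medskip\noindent\emph{Case 2: $p(t)\in F$ for some $t\in[0,1]$ and
some facet $F$ of $P$.} Then $z-tm\in(a+b-2dt)F$. The edges of $F$ are
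edges of $P$, so $\E(F)\ge1$. Also, $a\ge d-1$ and
$$
b-2dt\ge d(d+1)-2d=(d-1)d.
$$
The induction hypothesis and (\ref{G}) give
$$
z-tm\in G(aF)+(b-2dt)F\subset G(aP)+(b-2dt)P.
$$
Since $tm\in dtP\subset2dtP$, we conclude from (\ref{sum}) that
$z\in G(aP)+bP$.
\end{proof}

\section{Proofs of the theorems}

\subsection{Proof of Theorem \ref{main}}
The case $d=0$ being trivial, assume $d\ge1$ and put $l=d(d+1)$. The
rational polytope $l^{-1}P$ has $\E(l^{-1}P)\ge1$. Given a real number
$c\ge2$, apply Lemma \ref{key} to $l^{-1}P$ with $a=(c-1)l$ and $b=l$.
The resulting equality is (\ref{CN}).\qed

\subsection{Proof of Theorem \ref{latticepolytopes}}
We use induction on $c$ in Definition \ref{closed}, the case $c=1$
being trivial. Let $c\ge2$ and $z\in cP\cap\ZZ^n$. As $(c-1)P$ is a
lattice polytope, $G\big((c-1)P\big)=(c-1)P\cap\ZZ^n$. So Theorem
\ref{main} gives $z=x+y$ with $x\in(c-1)P\cap\ZZ^n$ and $y\in P$. Then
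$y=z-x$ is a lattice point of $P$, and $x$ is a sum of $c-1$ lattice
points of $P$ by the induction hypothesis.\qed

\begin{remark}
(a) Under the hypothesis of Theorem \ref{main}, the equality
(\ref{CN}) holds for all real $c\ge1$. Indeed, the proof above only
needs $(c-1)l\ge d$, that is, $c\ge1+\frac1{d+1}$. For
$1\le c\le1+\frac1d$ no condition on the edges is required, as noted
in \cite[Sect.~2]{edges}. Namely, by Carath\'eodory's theorem any
$z\in cP$ is a nonnegative combination of $d+1$ vertices of $P$ with
coefficient sum $c$. Some vertex $v$ has coefficient
$\ge\frac c{d+1}\ge c-1$, and then $z\in(c-1)v+P$.

(b) The bound in Theorem \ref{main} cannot be lowered to $d-1$. For
$d\ge2$ consider
$$
P=(d-1)\conv(0,e_1,\ldots,e_d)\subset\RR^d,\qquad
z=\frac d{d+1}(1,\ldots,1).
$$
Then $z\in2P\setminus P$. If $z=x+y$ with $x\in P\cap\ZZ^d$ and
$y\in P$, then all coordinates of $x$ lie in $[0,1)$. This forces
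$x=0$ and $z\in P$, a contradiction. So $P$ is not $2$-convex-normal.
We do not know whether a bound linear in $d$ suffices in either
theorem.
\end{remark}

\noindent\emph{Notice.} The proof of Lemma \ref{key} makes no use of
the discreteness of $\ZZ^n$. It works for any additive subgroup
$\Lambda\subset\RR^n$ in place of $\ZZ^n$ and any polytope $P$,
provided each edge $[v,w]$ of $P$ contains a point of $v+\Lambda$
other than $v$. This includes the setting proposed at the end of
\cite{edges}.

\end{document}
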